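\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\newcommand{\Hess}[2]{{\rm Hess}(#1,#2)}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n^-}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Fano and weak Fano Hessenberg varieties: a short proof]{A short proof of the classification of Fano and weak Fano Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Fujita and Zeng determined which regular semisimple Hessenberg varieties in type A are Fano or weak Fano. The difficult part of their theorem is that the anti-canonical bundle is big whenever it is nef. We give a short proof of the whole classification, in which this part reduces to the computation of a commutator with one explicit monomial matrix.
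\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $n\ge2$ and $[n]=\{1,\ldots,n\}$. A Hessenberg function is a non-decreasing function $h\colon[n]\to[n]$ with $h(i)\ge i$ for every $i$. Together with a complex $n\times n$ matrix $S$, it defines a closed subvariety
\[
\Hess{S}{h}\coloneqq\{V_\bullet\in Fl(\C^n)\mid SV_i\subseteq V_{h(i)}\text{ for }i\in[n]\}
\]
of the variety of complete flags in $\C^n$. When the eigenvalues of $S$ are distinct, both $S$ and the Hessenberg variety $\Hess{S}{h}$ are called regular semisimple. These varieties are smooth by De Mari--Procesi--Shayman \cite{DPS}. The banded functions
\[
h_k(i)\coloneqq\min(i+k,n)\qquad(1\le k\le n-1)
\]
give a sequence of examples leading from the permutohedral variety $(k=1)$ to the flag variety $(k=n-1)$.

A smooth projective variety $X$ is Fano if $-K_X$ is ample, and weak Fano if $-K_X$ is nef and big. The purpose of this paper is to give a short proof of the following two theorems of Abe--Fujita--Zeng \cite{AFZ}. In both of them, $S$ is regular semisimple, $h(i)\ge i+1$ for $1\le i<n$, and $X=\Hess{S}{h}$.

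\begin{theoremA}
The variety $X$ is Fano if and only if $h=h_k$ for some $k$ with $\frac{n-1}{2}\le k\le n-1$.
\end{theoremA}

The second theorem involves the transpose of $h$, which is the function $h^*(i)\coloneqq|\{k\in[n]\mid h(k)\ge n+1-i\}|$. Put
\begin{equation}\label{eq: d}
d_i\coloneqq h(i)-h(i+1)+2-h^*(n+1-i)+h^*(n-i)\qquad(1\le i<n).
\end{equation}

\begin{theoremB}
The following conditions on $X$ are equivalent:
\begin{itemize}
\item[(i)] $-K_X$ is nef;
\item[(ii)] $X$ is weak Fano;
\item[(iii)] $d_i\ge0$ for $1\le i<n$.
\end{itemize}
\end{theoremB}

Once $-K_X$ is computed, everything is easy except the bigness in Theorem~B. In \cite{AFZ}, the volume of $-K_X$ is written as a sum over Richardson varieties by a formula of Anderson--Tymoczko \cite{AT}. The theory of projected Richardson varieties gives a criterion for a summand to be positive, and a permutation satisfying this criterion is constructed by a long induction with several cases. Another route comes from the work of Brosnan--Hong--Lee \cite[Section~3]{BHL} on Lusztig varieties, a class which contains $X$ (see \cite{AN}). They show that the boundary of a Bott--Samelson resolution of such a variety is anti-canonical and supports an ample divisor. Pushed forward to $X$, this gives the bigness of $-K_X$ even when it is not nef, a case which Theorem~B does not require and which we do not treat.

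Our argument needs no Schubert calculus, resolution or induction. If $-K_X$ is nef, then it is the pull-back of an ample line bundle under the map which forgets the subspaces $V_i$ with $d_i=0$. It is therefore enough to find one point at which this map is an immersion. Since the volume does not depend on $S$, we may take the point to be the standard flag and vary the matrix instead. This leaves a system of linear equations. For a suitable monomial matrix each equation has only two terms, and a look at a largest or smallest entry shows that the only solution is zero (Proposition~\ref{prop: key}).

The new part of the proof is Section~\ref{sec: weak Fano}. The permutation used there is the codominant permutation of Haiman \cite{Haiman}, which also appears in \cite{AT,AFZ,AN,BHL}. Following a root along its orbit under a Weyl group element, as we do in effect, is a familiar device in the study of Steinberg's cross-section and its generalizations (cf.\ \cite{HL}). Section~\ref{sec: notation} is standard, and Section~\ref{sec: Fano} is a condensed form of \cite[Section~3]{AFZ}. We include the proofs, so that no result of \cite{AFZ} or \cite{BHL} is assumed. Apart from textbook algebraic geometry, we quote only the connectedness of $X$.

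\section{Basic definitions and notations}\label{sec: notation}

Let $G=GL_n(\C)$, let $B$ be its subgroup of upper-triangular matrices, and let $\fg\supseteq\fb$ be their Lie algebras. We identify $Fl(\C^n)$ with $G/B$, the base point being the flag $E_\bullet$ of the standard basis $e_1,\ldots,e_n$. Let $\fn$ be the space of strictly lower-triangular matrices. For $g\in G$, the map $Y\mapsto g(1+Y)B$ on $\fn$ is a chart centered at $gB$. In particular, $\fn$ is the tangent space of $Fl(\C^n)$ at $E_\bullet$. The entry of $Y$ in row $j$ and column $i$ is written $y_{j,i}$.

\subsection{Regular semisimple Hessenberg varieties}

We fix a Hessenberg function $h$ with $h(i)\ge i+1$ for $1\le i<n$. Under this condition, $\Hess{S}{h}$ is connected for every regular semisimple $S$ (\cite{DPS}). Let $H\subseteq\fg$ be the space of matrices whose $(j,i)$-entry vanishes whenever $j>h(i)$. It contains $\fb$ and is stable under conjugation by $B$. The variety $\Hess{S}{h}$ is the zero locus of the section $gB\mapsto[g,\,g^{-1}Sg+H]$ of the vector bundle
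\[
\mathcal E\coloneqq G\times^B(\fg/H).
\]
This description has the following well-known consequences (cf.\ \cite{DPS,ADGH}).

\begin{lemma}\label{lem: zero locus}
Let $S$ be regular semisimple, and $X=\Hess{S}{h}$.
\begin{itemize}
\item[(1)] $X$ is smooth of dimension $N\coloneqq\dim H/\fb$, with normal bundle $\mathcal E|_X$.
\item[(2)] The class $[X]\in H^*(Fl(\C^n))$ does not depend on $S$.
\item[(3)] If $S\in H$, then $E_\bullet\in X$ and $T_{E_\bullet}X=\{Y\in\fn\mid[S,Y]\in H\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $gB\in X$ and $A=g^{-1}Sg\in H$. In the chart centered at $gB$, the section is $Y\mapsto(1+Y)^{-1}A(1+Y)+H$. Its derivative at $0$ is
\[
\fn\to\fg/H,\qquad Y\mapsto[A,Y]+H.
\]
We claim that this map is surjective. As $[A,\fb]\subseteq H$, the claim amounts to $[A,\fg]+H=\fg$. Let $Z$ be orthogonal to $[A,\fg]+H$ for the trace form. Then $Z$ commutes with $A$, so it is diagonalizable. It is also orthogonal to $\fb$, so it is strictly upper-triangular. Hence $Z=0$, and the claim follows.

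Thus the section is transverse to the zero section, which gives (1) and (3). It also shows that $[X]$ is the top Chern class of $\mathcal E$, which gives (2).
\end{proof}

\subsection{Line bundles over flag varieties}\label{subsec: line bundles}

For $\mu=(\mu_1,\ldots,\mu_n)\in\Z^n$, let $L_\mu$ be the line bundle on $G/B$ associated with the character $t\mapsto\prod_it_{i,i}^{-\mu_i}$ of $B$. In terms of the tautological bundles $\mathcal V_i$, we have
\begin{equation}\label{eq: L}
L_\mu=\bigotimes_{i=1}^n(\mathcal V_i/\mathcal V_{i-1})^{\otimes(-\mu_i)}
\cong\bigotimes_{i=1}^{n-1}(\det\mathcal V_i^*)^{\otimes(\mu_i-\mu_{i+1})}.
\end{equation}
Suppose that $\mu$ is \textbf{dominant}, that is, $\mu_1\ge\cdots\ge\mu_n$. By \eqref{eq: L} and the Pl\"ucker embeddings, $L_\mu$ is then the pull-back of an ample line bundle under the projection
\[
\pi_\mu\colon Fl(\C^n)\to\prod_{k\,:\,\mu_k>\mu_{k+1}}Gr(k,\C^n).
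\]
In particular $L_\mu$ is nef, and it is ample if $\mu_1>\cdots>\mu_n$. A tangent vector $Y\in\fn$ at $E_\bullet$ is killed by $d\pi_\mu$ exactly when $YE_k\subseteq E_k$ for all $k$ with $\mu_k>\mu_{k+1}$. So the kernel of $d\pi_\mu$ at $E_\bullet$ is
\begin{equation}\label{eq: kernel}
\fm_\mu\coloneqq\{Y\in\fn\mid y_{j,i}=0\text{ unless }\mu_i=\mu_j\}.
\end{equation}

We will use the numerical criterion for bigness \cite[Theorem~2.2.16]{Laz}: a nef line bundle $L$ on an irreducible projective variety $X$ of dimension $N$ is big if and only if $\int_Xc_1(L)^N>0$.

\section{Fano Hessenberg varieties}\label{sec: Fano}

From now on, $S$ is regular semisimple and $X=\Hess{S}{h}$.

\subsection{The anti-canonical bundle}

For $i\in[n]$, set
\[
a_i\coloneqq h(i)-i,\qquad b_i\coloneqq|\{k\in[n]\mid k<i\le h(k)\}|,\qquad\xi_i\coloneqq a_i-b_i.
\]
Since $b_i=h^*(n+1-i)-(n+1-i)$, the numbers \eqref{eq: d} satisfy
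\begin{equation}\label{eq: d and xi}
d_i=\xi_i-\xi_{i+1}=2-\bigl(h(i+1)-h(i)\bigr)-|h^{-1}(i)|.
\end{equation}

\begin{proposition}\label{prop: anti-can}
The anti-canonical bundle of $X$ is $L_\xi|_X$. It is nef if and only if all $d_i\ge0$, and ample if and only if all $d_i>0$.
\end{proposition}

\begin{proof}
The tangent bundle of $G/B$ is $G\times^B(\fg/\fb)$. By Lemma~\ref{lem: zero locus}~(1) and adjunction, $-K_X$ is the restriction of $G\times^B\det(H/\fb)$. A basis of $H/\fb$ is given by the matrix units in the positions $(j,i)$ with $i<j\le h(i)$. Hence $t\in B$ acts on $\det(H/\fb)$ by $\prod_{i<j\le h(i)}t_{j,j}/t_{i,i}=\prod_it_{i,i}^{-\xi_i}$. This proves the first assertion.

The conditions on the $d_i$ are sufficient by Section~\ref{subsec: line bundles}. To see that they are necessary, choose an $S$-stable flag $F_\bullet$, and for $1\le i<n$ consider the curve
\[
C_i\coloneqq\{V_\bullet\mid V_j=F_j\text{ for all }j\ne i\}\cong\mathbb P^1.
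\]
It lies in $X$, because its points satisfy $SV_j\subseteq V_j$ for $j\neq i$ and $SV_i\subseteq V_{i+1}\subseteq V_{h(i)}$. By \eqref{eq: L}, the degree of $L_\xi$ on $C_i$ is $\xi_i-\xi_{i+1}=d_i$.
\end{proof}

\subsection{Proof of Theorem~A}

Suppose that $X$ is Fano, so that all $d_i>0$. By \eqref{eq: d and xi}, the function $h$ increases by at most $1$ at each step, and it repeats no value smaller than $n$. Therefore $h=h_k$ with $k=h(1)-1$.

Now let $h=h_k$ and $1\le i<n$. The difference $h(i+1)-h(i)$ is $1$ for $i\le n-k-1$ and $0$ otherwise, while $|h^{-1}(i)|$ is $1$ for $i\ge k+1$ and $0$ otherwise. So all $d_i$ are positive exactly when no $i$ satisfies $k+1\le i\le n-k-1$, that is, when $k\ge\frac{n-1}{2}$. \qed

\section{Weak Fano Hessenberg varieties}\label{sec: weak Fano}

\subsection{Matching parentheses}

Encode $h$ by the word with $n$ left and $n$ right parentheses in which the $i$-th right parenthesis is preceded by exactly $h(i)$ left ones. Since $h(i)\ge i$, the parentheses can be matched in the usual way, so that any two matched pairs are nested or disjoint. Define a permutation $w$ of $[n]$ by declaring that the $i$-th right parenthesis is matched with the $w(i)$-th left one, and call this pair $P_i$. An example is given in Section~\ref{subsec: example}.

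\begin{lemma}\label{lem: matching}
We have $w(i)\le h(i)$ and $b_{w(i)}=a_i$ for all $i$. Moreover, each of the following conditions implies that $i<j$ and $h(i)<w(j)$:
\begin{itemize}
\item[(1)] $i<j$ and $a_i\le a_j$;
\item[(2)] $w(i)<w(j)$ and $a_i\ge a_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The inequality $w(i)\le h(i)$ says that $P_i$ opens before it closes. We count in two ways the other pairs which enclose $P_i$. They are the pairs which are open just after $P_i$ closes, and there are $h(i)-i=a_i$ of these. They are also the pairs which are open just before $P_i$ opens, and there are $w(i)-1-|\{k\mid h(k)<w(i)\}|=b_{w(i)}$ of these. Thus $a_i=b_{w(i)}$ is the nesting depth of $P_i$.

In case (1), $P_i$ closes before $P_j$ does, and it is not inside $P_j$ because $a_i\le a_j$. In case (2), $P_i$ opens before $P_j$ does, and it does not enclose $P_j$ because $a_i\ge a_j$. In both cases $P_i$ lies entirely to the left of $P_j$, which gives $i<j$ and $h(i)<w(j)$.
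\end{proof}

\subsection{A monomial matrix}

Define a matrix $M$ by
\[
Me_k\coloneqq k\,e_{w(k)}\qquad(k\in[n]).
\]
It belongs to $H$, since $w(k)\le h(k)$. The next proposition is the heart of the proof.

\begin{proposition}\label{prop: key}
Let $Y\in\fn$ be such that $y_{j,i}=0$ unless $\xi_i\le\xi_j$. If $[M,Y]\in H$, then $Y=0$.
\end{proposition}

\begin{proof}
The $(w(j),i)$-entry of $MY-YM$ is $j\,y_{j,i}-i\,y_{w(j),w(i)}$. Hence $[M,Y]\in H$ means that
\begin{equation}\label{eq: two terms}
y_{w(j),w(i)}=\frac{j}{i}\,y_{j,i}\qquad\text{whenever }h(i)<w(j).
\end{equation}
Let $\Sigma\coloneqq\{(p,q)\mid y_{q,p}\ne0\}$. By the assumptions on $Y$, we have
\begin{equation}\label{eq: support}
p<q\quad\text{and}\quad a_q-a_p\ge b_q-b_p\qquad\text{for all }(p,q)\in\Sigma.
\end{equation}

Suppose first that some $(i,j)\in\Sigma$ satisfies $a_i\le a_j$. Among such pairs, choose one with $|y_{j,i}|$ as large as possible, and put $(p,q)=(w(i),w(j))$. By Lemma~\ref{lem: matching}~(1) and \eqref{eq: two terms}, we have $|y_{q,p}|>|y_{j,i}|$. In particular $(p,q)\in\Sigma$, and \eqref{eq: support} gives
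\[
a_q-a_p\ge b_q-b_p=a_j-a_i\ge0.
\]
This contradicts the choice of $(i,j)$.

Thus every $(p,q)\in\Sigma$ satisfies $a_p>a_q$. If $\Sigma\ne\emptyset$, choose $(p,q)\in\Sigma$ with $|y_{q,p}|$ as small as possible, and write $(p,q)=(w(i),w(j))$. Then \eqref{eq: support} gives $w(i)<w(j)$ and
\[
a_j-a_i=b_q-b_p\le a_q-a_p<0.
\]
By Lemma~\ref{lem: matching}~(2) and \eqref{eq: two terms}, we have $0<|y_{j,i}|<|y_{q,p}|$, which contradicts the choice of $(p,q)$. Therefore $\Sigma=\emptyset$.
\end{proof}

\subsection{Proof of Theorem~B}

We prove a slightly more general statement, in which $-K_X$ need not be nef.

\begin{theorem}\label{thm: big}
Let $\mu\in\Z^n$ be dominant, and assume that $\mu_k>\mu_{k+1}$ for every $k$ with $d_k>0$. Then $L_\mu$ is nef and big on $X$.
\end{theorem}

\begin{proof}
If $i<j$ and $\mu_i=\mu_j$, then $d_k\le0$ for $i\le k<j$, and so $\xi_i\le\xi_j$. Hence Proposition~\ref{prop: key} applies to every element of the space $\fm_\mu$ in \eqref{eq: kernel}. In other words, the linear map
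\[
\varphi_A\colon\fm_\mu\to\fg/H,\qquad Y\mapsto[A,Y]+H
\]
is injective for $A=M$. The matrices $A\in H$ for which $\varphi_A$ is injective therefore form a non-empty Zariski open subset of the vector space $H$. So do the regular semisimple matrices in $H$, because $H$ contains the diagonal matrices. Take $A$ in both subsets, and let $X'=\Hess{A}{h}$.

By Lemma~\ref{lem: zero locus}~(3), we have $E_\bullet\in X'$ and $T_{E_\bullet}X'\cap\fm_\mu=\ker\varphi_A=0$. Thus $\pi_\mu|_{X'}$ is an immersion at $E_\bullet$, and hence it is generically finite onto its image. Since $L_\mu$ is the pull-back of an ample line bundle under $\pi_\mu$, Lemma~\ref{lem: zero locus}~(2) and the projection formula give
\[
\int_Xc_1(L_\mu)^N=\int_{X'}c_1(L_\mu)^N>0.
\]
As $L_\mu$ is nef, it is big on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Conditions (i) and (iii) are equivalent by Proposition~\ref{prop: anti-can}, and (ii) implies (i) by definition. If (iii) holds, then $\mu=\xi$ satisfies the hypotheses of Theorem~\ref{thm: big} by \eqref{eq: d and xi}. Hence $-K_X=L_\xi|_X$ is nef and big, which is (ii).
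\end{proof}

\subsection{An illustrating example}\label{subsec: example}

Let $h=(3,3,5,5,5)$. The corresponding word is $\texttt{((())(()))}$, so $w=3\,2\,5\,4\,1$ in one-line notation, and
\[
a=(2,1,2,1,0),\qquad b=(0,1,2,1,2),\qquad\xi=(2,0,0,0,-2).
\]
Thus $-K_X$ is nef, and $\pi_\xi$ sends $V_\bullet$ to $(V_1,V_4)$. The matrix $M$ and a general element $Y$ of $\fm_\xi$ are
\[
M=\begin{pmatrix}0&0&0&0&5\\0&2&0&0&0\\1&0&0&0&0\\0&0&0&4&0\\0&0&3&0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0&0&0&0\\0&0&0&0&0\\0&y_{3,2}&0&0&0\\0&y_{4,2}&y_{4,3}&0&0\\0&0&0&0&0\end{pmatrix}.
\]
A matrix lies in $H$ exactly when its lower-left $2\times2$ block vanishes. For $[M,Y]$ this block is
\[
\begin{pmatrix}-y_{4,3}&(4-2)\,y_{4,2}\\0&3\,y_{3,2}\end{pmatrix},
\]
so $[M,Y]\in H$ forces $Y=0$. The coefficient $4-2$ shows why the non-zero entries of $M$ were chosen to be different: with the permutation matrix of $w$ in place of $M$, the entry $y_{4,2}$ would be unconstrained.

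\end{document}
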